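\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{aspte}{Assumption E}
\newtheorem*{aspta}{Assumption A}
\numberwithin{equation}{section}

\newcommand{\argmax}{\mathop{\mathrm{argmax}}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ps}{\mathbf{P}^\star}
\newcommand{\Es}{\mathbf{E}^\star}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sh}{\mathsf{S}}

\begin{document}

\title{An integral test for likelihood ratios and exact minimal penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider i.i.d.\ observations and nested models $\M_q$, $q\ge1$, whose
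Hellinger balls around the true density have bracketing dimension
$\eta(q)$. Gassiat and van Handel bounded the likelihood ratio statistic,
almost surely and uniformly in $q$, by an unspecified multiple of
$\eta(q)\log\log n$. Under the same assumption we prove the bound
$(1+\gamma)\log\log n+O(\eta(q))$ for every $\gamma>0$. More precisely,
the statistic obeys the Kolmogorov--Erd\H{o}s integral test for Brownian
motion in dimension $\eta(q)$. A converse, which requires no smoothness,
shows that this test is optimal. For location mixtures in $\mathbb{R}^d$
with a compact parameter set and no prior bound on the order, we find that
a penalty $q\,\omega(n)$, with $\omega(n)=o(n)$ nondecreasing, is strongly
consistent if and only if
$\sum_n\omega(n)^{(d+1)/2}e^{-\omega(n)}/n<\infty$. The main tool is a
bound on the Shtarkov integral by bracketing entropy with leading constant
one.
\end{abstract}

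\maketitle

\section{Introduction}
\label{sec:intro}

Let $X_1,X_2,\ldots$ be i.i.d.\ with a density $f^\star$ that belongs to
the union of an increasing sequence of models
$\M_1\subseteq\M_2\subseteq\cdots$. The order $q^\star$ is the index of
the first model that contains $f^\star$; a typical example is the number
of components of a mixture. It is commonly estimated by
$$
  \hat q_n=\argmax_{q\ge1}\Big\{\sup_{f\in\M_q}\ell_n(f)-\pen(n,q)\Big\},
$$
where $\ell_n$ is the log-likelihood of the first $n$ observations. One
would like $\hat q_n$ to converge to $q^\star$ almost surely, with no prior
bound on the order. As larger penalties favor underestimation, one would
also like to know the smallest penalty that achieves this.

For smooth models of bounded order, the answer goes back to Hannan and
Quinn \cite{HQ79}. A Taylor expansion and the law of the iterated
logarithm lead to a critical penalty of $\log\log n$ (see also
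\cite{Nis88}, and \cite{Ker00} for mixtures). When the order is not
bounded, infinitely many likelihood ratios must be controlled at once. For
Markov chains this problem was studied by Csisz\'ar and Shields
\cite{CS00} and by van Handel \cite{vH11}. For i.i.d.\ observations the
general result is due to Gassiat and van Handel \cite{GvH13}. They assume
only that the Hellinger balls of $\M_q$ around $f^\star$ have the
bracketing numbers of a Euclidean ball of dimension $\eta(q)$, and they
prove that almost surely, for all large $n$,
\begin{equation}
\label{eq:old}
  \sup_{f\in\M_q}\ell_n(f)-\sup_{f\in\M_{q^\star}}\ell_n(f)
  \le C\,\eta(q)\log\log n\qquad\text{for all }q\ge q^\star,
\end{equation}
with an unspecified universal constant $C$. It follows that penalties
$\eta(q)\varpi(n)$ with $\log\log n\ll\varpi(n)\ll n$ are strongly
consistent. Under further assumptions they show that small multiples of
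$\eta(q)\log\log n$ are not. To our knowledge this is still the best
published result of its kind. Recent work \cite{NN25,Men26} treats other
classes of models, with penalties of order at least $\log n$ and
consistency in probability; see also the review in \cite{GN26}. The
critical constant is left open in \cite{GvH13}, where it is pointed out
that it might depend on $f^\star$, so that the minimal penalty might be
unusable.

This paper finds the optimal form of \eqref{eq:old} under the same
assumption. The dimension does not multiply $\log\log n$ at all: the
right-hand side can be replaced by
$$
  (1+\gamma)\log\log n+O(\eta(q))
$$
for any $\gamma>0$, uniformly in $q$ and $n$. This is a consequence of a
finer result (Theorem \ref{thm:upper}), which also covers models that grow
with $n$. For a fixed model of dimension $p$, it says that the likelihood
ratio statistic eventually stays below every nondecreasing sequence
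$\psi(n)\ge1$ with
\begin{equation}
\label{eq:test}
  \sum_n\frac{\psi(n)^{p/2}e^{-\psi(n)}}{n}<\infty.
\end{equation}
This is the Kolmogorov--Erd\H{o}s test for $\|W_n\|^2/2n$, where $W$ is a
Brownian motion in $\mathbb{R}^p$ \cite{Erd42,IM65}. Thus an entropy bound
alone forces the fluctuations to be no larger than those of a Gaussian
shift model of the same dimension. We prove that \eqref{eq:test} is also
necessary when the model is at least $p$-dimensional in a metric sense
(Theorem \ref{thm:lower}), and that the dependence on the growth of the
models cannot be improved. For location mixtures in $\mathbb{R}^d$ we
obtain a necessary and sufficient condition on the penalty per component
(Theorem \ref{thm:mix}). In particular, the penalty
$$
  q\,(\log\log n+c\log\log\log n)
$$
is strongly consistent exactly when $c>(d+3)/2$. The threshold depends
neither on $f^\star$ nor on the shape of the components.

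The bound \eqref{eq:old} comes from a deviation inequality with tail
$e^{-x/C}$. The exact tail $e^{-x}$ is available from universal coding, at
the price of a factor equal to the Shtarkov integral of the model
\cite{Sht87}. Coding bounds are classical in order estimation
\cite{Kie93,GB03}, and Shtarkov sums were recently used for likelihood
ratios in logistic regression \cite{CPZ26}. Applied to the whole model,
however, they cost $\frac12\eta(q)\log n$. We apply them only to a
Hellinger ball of radius of order $\sqrt{x/n}$ (localized Shtarkov
integrals appear in a different context in \cite{GM19}). What is then
needed is a bound on the Shtarkov integral by Hellinger bracketing entropy
in which the entropy has coefficient exactly one. The bounds of
\cite{OH99,CBL01,JPR25}, which use uniform distances between logarithms or
square roots of densities, do not provide this. We prove such a bound
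(Theorem \ref{thm:shtarkov}) by a chaining argument whose links depend on
the data. The resulting tail estimate is a counterpart for likelihood
ratios of Talagrand's sharp bounds for empirical processes \cite{Tal94}.

Section \ref{sec:pathwise} states the upper and lower bounds for the
likelihood ratio statistic. Section \ref{sec:consist} applies them to
order estimation, first in general and then for location mixtures. All
proofs are in the appendices.

\section{Pathwise fluctuations of the likelihood ratio}
\label{sec:pathwise}

\subsection{Setting and notation}
\label{sec:setting}

We work in the setting of \cite{GvH13}. All densities are strictly
positive probability densities on a measure space $(E,\mathcal{E},\mu)$.
We are given families of densities $\M_q^n$, $q,n\ge1$, which increase with
both $q$ and $n$, and we put $\M_q=\bigcup_n\M_q^n$. Under $\Ps$ the
observations are i.i.d.\ with density $f^\star\in\M_{q^\star}$, and
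$f^\star$ is not in the $L^1(d\mu)$-closure of $\M_{q^\star-1}$. For a
family of densities $\F$, write
$$
  L_n(f)=\prod_{i=1}^n\frac{f(X_i)}{f^\star(X_i)},\qquad
  \Lambda_n(\F)=\sup_{f\in\F}\log L_n(f).
$$
Suprema of random variables are essential suprema, so the families that
index them may be taken to be countable. As $\Lambda_n(\M_{q^\star}^n)\ge0$
for large $n$, an upper bound on $\Lambda_n(\M_q^n)$ also bounds the
likelihood ratio statistic of $\M_q^n$ against $\M_{q^\star}^n$.

We write $\|\cdot\|_r$ for the norm of $L^r(f^\star d\mu)$ and
$h(f,g)=\|\sqrt f-\sqrt g\|_{L^2(d\mu)}$ for the Hellinger distance. Let
$\F(\varepsilon)=\{f\in\F:h(f,f^\star)\le\varepsilon\}$. Let $N(\F,\delta)$
be the smallest number of brackets $[l,u]$ with
$\|u-l\|_{L^2(d\mu)}\le\delta$ that cover $\{\sqrt f:f\in\F\}$. This is
also the bracketing number of $\{\sqrt{f/f^\star}:f\in\F\}$ in
$L^2(f^\star d\mu)$.

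\begin{defn}
Let $K,p\ge1$. The family $\F$ has \emph{local entropy $(K,p)$} if
$$
  N(\F(\varepsilon),\delta)\le(K\varepsilon/\delta)^p
  \qquad\text{for all }0<\delta\le\varepsilon.
$$
\end{defn}

The following is the hypothesis of \cite[Theorem 2.3]{GvH13}.

\begin{aspte}
There are nondecreasing functions $K(n)\ge1$ and $\eta(q)\ge q$ such that,
for all large $n$, the family $\M_q^n$ has local entropy $(K(n),\eta(q))$
for every $q\ge q^\star$.
\end{aspte}

\subsection{Upper bound}
\label{sec:upper}

In this subsection $C$ denotes a universal constant, which we have not
tried to optimize. Our main result is the following.

\begin{thm}
\label{thm:upper}
Suppose that Assumption E holds. Let $t(n)\ge0$ be nondecreasing with
$\sum_ne^{-t(n)}/n<\infty$, and define
\begin{equation}
\label{eq:b}
  b_n(q)=t(n)+\eta(q)\log\bigg(CK(2n)
  \sqrt{1+\log K(2n)+\frac{t(n)}{\eta(q)}}\,\bigg).
\end{equation}
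Then $\Ps$-a.s., for all large $n$,
$$
  \Lambda_n(\M_q^n)\le b_n(q)\qquad\text{for all }q\ge q^\star.
$$
In particular, for every $0<\gamma\le1$, we have $\Ps$-a.s.\ for all large
$n$ and all $q\ge q^\star$
\begin{equation}
\label{eq:additive}
  \Lambda_n(\M_q^n)\le(1+\gamma)\{\log\log n+\eta(q)\log K(2n)\}
  +\eta(q)\log(C/\sqrt\gamma).
\end{equation}
\end{thm}

For comparison, \cite[Theorem 2.3]{GvH13} gives the bound
$C\eta(q)\{\log K(2n)\vee\log\log n\}$. It was observed in
\cite[Remark 2.8]{GvH13} that for a fixed regular parametric model the
coefficient of $\log\log n$ is one in every dimension. By
\eqref{eq:additive}, this coefficient is never exceeded, even without
regularity and uniformly in $q$, once a term proportional to $\eta(q)$ is
subtracted. When $K$ is bounded, that term does not grow with $n$.

Theorem \ref{thm:upper} rests on a nonasymptotic inequality.

\begin{thm}
\label{thm:deviation}
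If $\F$ has local entropy $(K,p)$, then for all $n\ge1$ and $x\ge p$
$$
  \Ps\Big[\max_{n\le k\le2n}\Lambda_k(\F)\ge x\Big]
  \le\big(CK\sqrt{x/p}\,\big)^p\,e^{-x}.
$$
The same bound holds for the probability that
$\max_{n\le k\le2n}\Lambda_k(\F\setminus\F(2\sqrt{x/n}))\ge0$.
\end{thm}

For a single order this yields the integral test announced in the
introduction. We say that $K$ is \emph{doubling} if $K\ge1$ is
nondecreasing and $K(2n)=O(K(n))$.

\begin{cor}
\label{cor:test}
Let $\F^n$ be increasing families with local entropy $(K(n),p)$, where $K$
is doubling. If $\psi\ge1$ is nondecreasing and
\begin{equation}
\label{eq:testK}
  \sum_n\frac{K(n)^p\,\psi(n)^{p/2}e^{-\psi(n)}}{n}<\infty,
\end{equation}
then $\Lambda_n(\F^n)<\psi(n)$ for all large $n$, $\Ps$-a.s.
\end{cor}

These three results are proved in Appendix \ref{app:upper}. The main step
concerns the Shtarkov integral
$$
  \Sh_n(\F)=\int\sup_{f\in\F}\prod_{i=1}^nf(x_i)\,d\mu^{\otimes n}(x)
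  =\Es\big[e^{\Lambda_n(\F)}\big],
$$
whose logarithm is the minimax regret of $\F$ in universal coding.

\begin{thm}
\label{thm:shtarkov}
For every family of densities $\F$, every $n\ge1$ and every $\delta>0$,
$$
  \log\Sh_n(\F)\le\frac1\delta\int_0^\delta\log N(\F,u)\,du
  +1030\,n\delta^2.
$$
\end{thm}

The proof is in Appendix \ref{app:shtarkov}. When $N(\F,u)\le(R/u)^p$, the
choice $\delta=\sqrt{p/n}$ gives
$\log\Sh_n(\F)\le\frac p2\log(R^2n/p)+Cp$. This has the leading term of
Rissanen's expansion for smooth families \cite{Ris96}. Bounding each
density by a single upper bracket would give $p\log n$ instead.

\subsection{Lower bound}
\label{sec:lower}

A converse to Corollary \ref{cor:test} requires that the model really be
$p$-dimensional near $f^\star$. We express this by a condition of Frostman
type.

\begin{defn}
\label{defn:thick}
Let $p>0$. The family $\F$ is \emph{$p$-thick} if there is $A\ge1$ with the
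following property. For every sufficiently small $\varepsilon>0$ there is a
finitely supported probability measure $\lambda_\varepsilon$ on $\F$ such
that each $f$ in its support satisfies
\begin{enumerate}
\item $\varepsilon/A\le h(f,f^\star)\le A\varepsilon$ and
$\int f\log_+^2(f/f^\star)\,d\mu\le A\varepsilon^2$;
\item $\lambda_\varepsilon\{g:h(f,g)\le\delta\}\le(A\delta/\varepsilon)^p$
for all $\delta\ge\varepsilon^2$.
\end{enumerate}
\end{defn}

If the ratios $f/f^\star$ are uniformly bounded, the moment condition in
(1) follows from the bound on $h(f,f^\star)$, after enlarging $A$.

\begin{thm}
\label{thm:lower}
Let $\F$ be $p$-thick and let $\psi\ge1$ be nondecreasing. If the series
\eqref{eq:test} diverges, then $\Lambda_n(\F)>\psi(n)$ infinitely often,
$\Ps$-a.s.
\end{thm}

Hence, for a $p$-thick family with local entropy $(K,p)$, we have
$\Lambda_n(\F)\le\psi(n)$ eventually if and only if \eqref{eq:test} holds.
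No differentiability is involved, and $p$ need not be the number of
parameters.

\begin{example}
On $E=[0,1]$, let $f_\theta=(1+\one_{[0,\theta]})/(1+\theta)$ for
$\theta\in[\frac14,\frac34]$, and let $f^\star=f_{1/2}$. Here
$h(f_\theta,f_{\theta'})^2\asymp|\theta-\theta'|$, and a parameter interval
of length $u$ fits in one bracket of width $O(\sqrt u)$. So the family has
local entropy $(K,2)$ for some $K$. It is $2$-thick: let
$\lambda_\varepsilon$ be uniform on a grid of mesh $\varepsilon^4$ in
$[\frac12+\varepsilon^2,\frac12+2\varepsilon^2]$. The exact test is
therefore $\sum_n\psi(n)e^{-\psi(n)}/n<\infty$. The lower bound in
\cite[Theorem 2.6]{GvH13} does not apply to this family, because the
functions $(\sqrt{f_\theta/f^\star}-1)/h(f_\theta,f^\star)$ do not form a
totally bounded set in $L^2(f^\star d\mu)$.
\end{example}

The dependence on $K(n)$ is optimal as well.

\begin{prop}
\label{prop:sieve}
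Let $p\ge1$ be an integer and let $K$ be doubling. There exist a density
$f^\star$ and increasing families $\F^n\ni f^\star$ with local entropy
$(C_pK(n),p)$, where $C_p$ depends only on $p$, such that the following
holds. For every nondecreasing $\psi\ge1$ for which the series
\eqref{eq:testK} diverges, $\Lambda_n(\F^n)>\psi(n)$ infinitely often,
$\Ps$-a.s.
\end{prop}

Theorem \ref{thm:lower} and Proposition \ref{prop:sieve} are proved in
Appendix \ref{app:lower}.

\begin{rem}
Let $\psi(n)$ be the sequence \eqref{eq:b} with $\eta(q)=p$ and any
constant $C\ge e$. If $K$ is doubling, then
$K(n)^p\psi(n)^{p/2}e^{-\psi(n)}$ is bounded below by a multiple of
$e^{-t(n)}$. Proposition \ref{prop:sieve} thus shows that Theorem
\ref{thm:upper} fails, whatever the value of $C$, for \emph{every}
nondecreasing $t$ with $\sum_ne^{-t(n)}/n=\infty$.
\end{rem}

\section{Minimal penalties for order estimation}
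\label{sec:consist}

We now turn to the estimator
$$
  \hat q_n=\argmax_{q\ge1}\{\Lambda_n(\M_q^n)-\pen(n,q)\},
$$
which does not depend on $f^\star$, although it is written in terms of
$\Lambda_n$. The maximum is over all $q\ge1$. A penalty is called
\emph{strongly consistent} if $\hat q_n\to q^\star$ $\Ps$-a.s.

\subsection{General models}

Theorem \ref{thm:upper} translates directly into a consistency result.

\begin{thm}
\label{thm:consist}
Suppose that Assumption E holds with $\log K(n)=o(n)$, and let $b_n(q)$ be
as in Theorem \ref{thm:upper}. Suppose that $\pen(n,q)=o(n)$ for each $q$
and that, for all large $n$,
$$
  \pen(n,q)-\pen(n,q^\star)>b_n(q)\qquad\text{for all }q>q^\star.
$$
Then the penalty is strongly consistent.
\end{thm}

\begin{cor}
\label{cor:consist}
Suppose that Assumption E holds, and let $c>1$.
\begin{enumerate}
\item If $\eta$ is strictly increasing, $\varpi(n)=o(n)$ and
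$\varpi(n)/(1+\log K(2n))\to\infty$, then
$\pen(n,q)=c\,q\log\log n+\eta(q)\varpi(n)$ is strongly consistent.
\item If $K$ is bounded and $\eta(q)=O(q)$, then
$\pen(n,q)=c\,q\log\log n$ is strongly consistent.
\end{enumerate}
\end{cor}

The proofs are in Appendix \ref{app:consist}. The constant of Hannan and
Quinn therefore suffices for every $f^\star$, with no prior bound on the
order, and it is charged per order and not per parameter. When $K$ is
bounded, $\varpi$ may diverge arbitrarily slowly in (1).

For a particular model, the lower order terms of $b_n(q)$ can be too
large, since part of $\Lambda_n(\M_q)$ is cancelled by
$\Lambda_n(\M_{q^\star})$. The extent of this cancellation is not
determined by Assumption E. We now compute it for mixtures.

\subsection{Location mixtures}
\label{sec:mix}

Let $\mu$ be Lebesgue measure on $E=\mathbb{R}^d$, let $f_0$ be a strictly
positive density, and put $f_\theta(x)=f_0(x-\theta)$. For a bounded set
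$\Theta\subset\mathbb{R}^d$, consider
$$
  \M_q^n=\M_q=\bigg\{\sum_{j=1}^q\pi_jf_{\theta_j}:
  \pi_j\ge0,\ \sum_{j=1}^q\pi_j=1,\ \theta_j\in\Theta\bigg\}.
$$
The true density is
$f^\star=\sum_{i=1}^{q^\star}\pi_i^\star f_{\theta_i^\star}$, with positive
weights and distinct atoms. Let $H_k(x)$ be the supremum of
$|\partial f_\theta(x)|/f^\star(x)$ over $\theta\in\Theta$ and over the
partial derivatives $\partial$ of order $k$ in $\theta$. We use the
smoothness condition of \cite{GvH13}, which holds for example when $f_0$ is
Gaussian.

\begin{aspta}
The density $f_0$ is $C^3$, and $f_0$ and its gradient vanish at infinity.
Moreover, $H_0,H_1,H_2\in L^4(f^\star d\mu)$ and $H_3\in L^2(f^\star d\mu)$.
\end{aspta}

It is proved in \cite{GvH14}, and restated in \cite[Theorem 3.4]{GvH13},
that Assumption A implies Assumption E with a constant $K$ and
$\eta(q)=18(d+1)q+1$. So $c\,q\log\log n$ is strongly consistent for every
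$c>1$. When the true atoms are interior points, the minimal penalty can be
identified completely.

\begin{thm}
\label{thm:mix}
Suppose that Assumption A holds, that $\Theta$ is compact and convex, and
that the atoms $\theta_i^\star$ lie in its interior. Let
$\pen(n,q)=q\,\omega(n)$, where $\omega\ge1$ is nondecreasing and
$\omega(n)=o(n)$. If
\begin{equation}
\label{eq:mixtest}
  \sum_n\frac{\omega(n)^{(d+1)/2}e^{-\omega(n)}}{n}<\infty,
\end{equation}
then $\hat q_n\to q^\star$ $\Ps$-a.s. If the series diverges, then
$\hat q_n\ne q^\star$ infinitely often, $\Ps$-a.s.
\end{thm}

The proof is in Appendix \ref{app:mix}. In particular, $c\,q\log\log n$ is
strongly consistent if and only if $c>1$, and
$q(\log\log n+c\log\log\log n)$ is strongly consistent if and only if
$c>(d+3)/2$. The number $d+1$ counts the parameters of one superfluous
component. It appears even though these parameters are not identifiable
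under $f^\star$.

\appendix

\section{Proof of Theorem \ref{thm:shtarkov}}
\label{app:shtarkov}

Ordinary chaining intersects the brackets of successive scales, which
multiplies their numbers and spoils the leading constant. Instead, we link
each bracket to a single bracket of the previous scale, chosen by looking
only at the observations that fall where the bracket is wide. The separate
treatment of this region is in the spirit of \cite{Oss87}.

\begin{proof}[Proof of Theorem \ref{thm:shtarkov}]
By monotone convergence we may assume that $\F$ is finite. For $k\ge0$ put
$$
  a_k=2^{-k-2},\qquad\delta_k=2^{-k}\delta=4a_k\delta,\qquad
  N_k=N(\F,\delta_k).
$$

\textbf{Step 1} (\emph{approximation at scale $k$}).
Let $\mathcal{P}_k$ be a partition of $\F$ into at most $N_k$ cells, each
contained in a bracket of width $\delta_k$. The partitions need not be
nested. For $B\in\mathcal{P}_k$, let $u_B=\max_{f\in B}f$ and
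$l_B=\min_{f\in B}f$, fix an element $r_B\in B$, and put
$W_B=\{u_B>e^{a_k}l_B\}$. On $W_B$ we have
$\sqrt{u_B}\le(3/a_k)(\sqrt{u_B}-\sqrt{l_B})$. As
$\int(\sqrt{u_B}-\sqrt{l_B})^2d\mu\le\delta_k^2$, it follows that
\begin{equation}
\label{eq:wide}
  \int_{W_B}u_B\,d\mu\le144\,\delta^2,\qquad
  \int_{W_B}(u_B-l_B)\,d\mu\le96\,a_k\delta^2.
\end{equation}
For $f\in B$ define $f_k=f\one_{W_B}+r_B\one_{W_B^c}$. Since
$\int f_k\,d\mu-1=\int_{W_B}(f-r_B)\,d\mu$,
\begin{equation}
\label{eq:fk}
  |\log(f_k/f)|\le a_k,\qquad h(f_k,f)\le\delta_k,\qquad
  \bigg|\int f_k\,d\mu-1\bigg|\le96\,a_k\delta^2.
\end{equation}
Let $\Sigma_k=\int\max_{f\in\F}\prod_if_k(x_i)\,d\mu^{\otimes n}(x)$. The
first bound in \eqref{eq:fk} gives $\Sigma_k\to\Sh_n(\F)$. Moreover,
$f_0\le u_B\one_{W_B}+r_B$ for $f\in B\in\mathcal{P}_0$, so
\begin{equation}
\label{eq:sigma0}
  \Sigma_0\le N_0(1+144\,\delta^2)^n.
\end{equation}

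\textbf{Step 2} (\emph{one link}).
Fix $k$ and write $a=a_k$. For $f\in B\in\mathcal{P}_{k+1}$, define
$y=\log(f_{k+1}/f_k)$ and $w_f=f_ke^{y/a}$, so that
$f_{k+1}=f_k^{1-a}w_f^a$. We claim that
\begin{equation}
\label{eq:w}
  w_f\le e^{3/2}u_B,\qquad\int w_f\,d\mu\le1+384\,\delta^2.
\end{equation}
By \eqref{eq:fk} we have $|y|\le3a/2\le3/8$. The first claim follows, as
$w_f=f_{k+1}e^{(1/a-1)y}$ and $f_{k+1}\le u_B$. For the second, we use
$e^z\le1+z+z^2$ for $|z|\le3/2$, together with $y\le e^y-1$ and
$y^2\le6(e^{y/2}-1)^2$. These give
\begin{align*}
  \int w_f\,d\mu
  &\le\int f_k\,d\mu+\frac1a\int(f_{k+1}-f_k)\,d\mu
  +\frac6{a^2}\,h(f_{k+1},f_k)^2\\
  &\le1+(24+144+216)\,\delta^2.
\end{align*}

\textbf{Step 3} (\emph{recursion}).
For $B\in\mathcal{P}_{k+1}$ and $x\in E^n$, let $g(B,x)$ be the first
maximizer of $\prod_if_{k+1}(x_i)$ over $f\in B$, in a fixed enumeration of
$\F$. Then
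$$
  \max_{f\in\F}\prod_if_{k+1}(x_i)\le
  \bigg(\max_{f\in\F}\prod_if_k(x_i)\bigg)^{1-a}
  \bigg(\sum_{B\in\mathcal{P}_{k+1}}\prod_iw_{g(B,x)}(x_i)\bigg)^a.
$$
The functions $f_{k+1}$, $f\in B$, all coincide outside $W_B$. Hence
$g(B,x)$ depends on $x$ only through the set $I=\{i:x_i\in W_B\}$ and the
values $(x_i)_{i\in I}$. For fixed $I$, we integrate first over the
variables $x_i\in W_B^c$, $i\notin I$, with $g(B,x)$ held constant, and
then over the others. By \eqref{eq:wide} and \eqref{eq:w},
\begin{align*}
  \int\prod_iw_{g(B,x)}(x_i)\,d\mu^{\otimes n}(x)
  &\le\sum_I(144\,e^{3/2}\delta^2)^{|I|}(1+384\,\delta^2)^{n-|I|}\\
  &\le(1+1030\,\delta^2)^n.
\end{align*}
Put $\sigma_k=\log\Sigma_k-1030\,n\delta^2$. H\"older's inequality now
gives
$$
  \sigma_{k+1}\le(1-a_k)\sigma_k+a_k\log N_{k+1},
$$
and $\sigma_0\le\log N_0$ by \eqref{eq:sigma0}. As $N_k\ge N_0$, induction
shows that $\sigma_k\le\log N_0+\sum_{j<k}a_j\log(N_{j+1}/N_0)$. Since
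$\sum_ja_j=1/2$, we conclude that
$$
  \log\Sh_n(\F)-1030\,n\delta^2\le\sum_{k\ge0}2^{-k-1}\log N_k
  \le\frac1\delta\int_0^\delta\log N(\F,u)\,du.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}
\label{app:upper}

In this appendix $C$ is a universal constant that may change from line to
line. We first treat a family contained in a Hellinger ball.

\begin{lem}
\label{lem:shell}
Let $\F$ have local entropy $(K,p)$, let $\varepsilon\ge\sqrt{p/n}$, and
let $\G\subseteq\F(\varepsilon)$. Suppose that $h(f,f^\star)\ge r\ge0$ for
all $f\in\G$. Then for every $x\in\mathbb{R}$
$$
  \Ps\Big[\max_{n\le k\le2n}\Lambda_k(\G)\ge x\Big]\le
  \big(CK\varepsilon\sqrt{n/p}\,\big)^p
  \min\{e^{-x},e^{-x/2-nr^2/4}\}.
$$
\end{lem}

\begin{proof}
The process $e^{\Lambda_k(\G)}$ is a supremum of martingales, hence a
submartingale. By Doob's inequality, the probability is at most
$e^{-x}\Sh_{2n}(\G)$. Theorem \ref{thm:shtarkov} with $\delta=\sqrt{p/n}$
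gives $\Sh_{2n}(\G)\le(CK\varepsilon\sqrt{n/p})^p$, which proves the first
bound.

For the second, let $\chi_f=(\sqrt f+\sqrt{f^\star})/2$ and
$m_f=\|\chi_f\|_{L^2(d\mu)}$. Then $m_f^2=1-h(f,f^\star)^2/4\ge1/2$, and
$\bar f=\chi_f^2/m_f^2$ is a density. As $\sqrt{ff^\star}\le\chi_f^2$, we
have
$$
  \tfrac12\log L_k(f)\le\log L_k(\bar f)-kr^2/4\qquad\text{for }f\in\G.
$$
It therefore suffices to apply the first argument to
$\bar\G=\{\bar f:f\in\G\}$ at the level $x/2+nr^2/4$, provided that
$N(\bar\G,2\delta)\le N(\G,\delta)$.

To check this, consider the $f\in\G$ for which $\sqrt f$ lies in a given
bracket $[l,u]$ of width $\delta$, where we may assume $l\ge0$. Let
$\alpha$ and $\beta$ be the infimum and the supremum of $m_f$ over these
$f$. Then $\beta-\alpha\le\delta/2$ and
$\|(l+\sqrt{f^\star})/2\|_{L^2(d\mu)}\le\alpha$. The functions
$\sqrt{\bar f}$ lie between $(l+\sqrt{f^\star})/2\beta$ and
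$(u+\sqrt{f^\star})/2\alpha$. This bracket has width at most
$\delta/2\alpha+\alpha(1/\alpha-1/\beta)\le2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deviation}]
Let $r=2\sqrt{x/n}$. By the first bound of Lemma \ref{lem:shell}, the ball
$\F(r)$ contributes at most $(CK\sqrt{x/p})^pe^{-x}$. The rest of $\F$ is
the union of finitely many nonempty shells
$\F(2^{j+1}r)\setminus\F(2^jr)$, $j\ge0$. We apply the second bound to
each shell at the level $0$. As $x\ge p\ge1$, the total is at most
$$
  \sum_{j\ge0}\big(CK2^j\sqrt{x/p}\,\big)^pe^{-4^jx}
  \le\big(CK\sqrt{x/p}\,\big)^pe^{-x}\sum_{j\ge0}2^je^{1-4^j}.
$$
This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $C_0$ be the constant of Theorem \ref{thm:deviation}, and fix $C\ge e$
so large that $C_0\sqrt{3/2+\log C}\le C/e$. Given $K,p\ge1$ and $t\ge0$,
put
$$
  z=\log K+t/p,\qquad x=t+p\log(CK\sqrt{1+z}).
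$$
Then $1\le x/p\le(3/2+\log C)(1+z)$, and therefore
$(C_0K\sqrt{x/p})^pe^{-x}\le e^{-t-p}$.

We apply Theorem \ref{thm:deviation} to $\M_q^{2^{j+1}}$ with $n=2^j$,
$K=K(2^{j+1})$, $p=\eta(q)$ and $t=t(2^j)$. For $2^j\le k\le2^{j+1}$ we
have $\M_q^k\subseteq\M_q^{2^{j+1}}$ and $b_k(q)\ge x$. So for large $j$
$$
  \Ps\big[\Lambda_k(\M_q^k)>b_k(q)\text{ for some }2^j\le k\le2^{j+1},\
  q\ge q^\star\big]\le e^{-t(2^j)}\sum_{q\ge1}e^{-\eta(q)}.
$$
The last sum is less than one, and $\sum_je^{-t(2^j)}<\infty$ because $t$
is nondecreasing. The first assertion follows from the Borel--Cantelli
lemma.

Finally, $\log(1+z)\le\gamma z+\log(1/\gamma)$ gives
$x\le(1+\gamma/2)(t+p\log K)+p\log(C/\sqrt\gamma)$. Taking
$t(n)=(1+\gamma/4)\log\log(n\vee3)$ yields \eqref{eq:additive}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Condition \eqref{eq:testK} forces $\psi(n)\to\infty$. Since $K$ is doubling
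and $x^{p/2}e^{-x}$ is decreasing for $x\ge p$, it also gives
$\sum_jK(2^{j+1})^p\psi(2^j)^{p/2}e^{-\psi(2^j)}<\infty$. Now apply Theorem
\ref{thm:deviation} to $\F^{2^{j+1}}$ with $n=2^j$ and $x=\psi(2^j)$, and
use the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}
\label{app:lower}

Write $\phi(x)=x^{p/2}e^{-x}$. Here the constants $C,c>0$ may depend on $A$
and $p$. The proof applies the second moment method to mixtures of stopped
likelihood ratios. The use of such mixtures for boundary crossing problems
goes back to Robbins and Siegmund \cite{RS70}.

\begin{prop}
\label{prop:cross}
Let $\F$ be $p$-thick. There exist $c>0$, $x_0\ge p$ and $j_0$ such that,
for every set $J$ of integers $j\ge j_0$ and all numbers
$x_j\in[x_0,j^2]$,
$$
  \Ps\big[\Lambda_k(\F)>x_j\text{ for some }j\in J,\ c2^j\le k\le2^j\big]
  \ge c\,\min\bigg\{1,\sum_{j\in J}\phi(x_j)\bigg\}.
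$$
\end{prop}

\begin{proof}
We may assume that $J$ is finite.

\textbf{Step 1} (\emph{one density}).
Let $f$ be in the support of $\lambda_\varepsilon$, and let $\mathbf{P}_f$
be the law of i.i.d.\ observations with density $f$. Under $\mathbf{P}_f$,
the sequence $S_m=\log L_m(f)$ is a random walk with step
$Y=\log(f/f^\star)(X_1)$. We have $\mathbf{E}_fe^{-Y}=1$ and
$\mathbf{E}_f(e^{-Y/2}-1)^2=h(f,f^\star)^2$. The elementary inequalities
$$
  y_-^2\le4(e^{-y/2}-1)^2,\qquad
  (e^{-y/2}-1)^2\le e^{-y}-1+y\le\tfrac12y_+^2+2(e^{-y/2}-1)^2
$$
and Definition \ref{defn:thick}(1) therefore give
$$
  c\,\varepsilon^2\le\mathbf{E}_fY\le C\varepsilon^2,\qquad
  \mathbf{E}_fY^2\le C\varepsilon^2.
$$
For $x\ge1$, let $\tau_f=\inf\{m:S_m>x\}$. Lorden's inequality \cite{Lor70}
states that $\mathbf{E}_f[S_{\tau_f}-x]\le\mathbf{E}_fY_+^2/\mathbf{E}_fY$,
and the right-hand side is at most $C$. Wald's identity then gives
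$\mathbf{E}_f\tau_f\le Cx/\varepsilon^2$. By Kolmogorov's inequality on the
ranges $m\varepsilon^2\le1$ and $2^{i-1}<m\varepsilon^2\le2^i$, $i\ge1$,
$$
  \mathbf{P}_f[S_m-m\mathbf{E}_fY>s(1+m\varepsilon^2)\text{ for some }m]
  \le C/s^2\qquad(s>0).
$$
Hence there is a constant $b\ge1$ such that the event
$$
  G_f=\big\{\tau_f\le bx/\varepsilon^2,\ S_{\tau_f}\le x+b,\
  S_m\le b(1+m\varepsilon^2)\text{ for all }m\le\tau_f\big\}
$$
satisfies $\mathbf{P}_f[G_f]\ge1/2$. If $x\ge2b$, then
$\tau_f\ge x/(2b\varepsilon^2)$ on $G_f$.

Take $x_0=2b\vee p$. For $j\in J$ we use these definitions with $x=x_j$ and
$\varepsilon=\varepsilon_j$, where $\varepsilon_j^2=bx_j2^{-j}$. This is
permitted if $j_0$ is large. On $G_f$ we then have $n_j\le\tau_f\le2^j$,
where $n_j=\lceil2^j/(2b^2)\rceil$. Put
$$
  U_f=L_{\tau_f}(f)\one_{G_f},\qquad w_j=\phi(x_j),\qquad
  Z_j=w_j\int U_f\,\lambda_{\varepsilon_j}(df).
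$$
As $\Es U_f=\mathbf{P}_f[G_f]$, we have $w_j/2\le\Es Z_j\le w_j$. If
$Z_j>0$, then $\Lambda_k(\F)>x_j$ for some $n_j\le k\le2^j$.

\textbf{Step 2} (\emph{one scale}).
Let $f,g$ be in the support of $\lambda_{\varepsilon_j}$, and let
$\sigma=\tau_f\wedge2^j$. On $G_f\cap G_g\cap\{\tau_f\le\tau_g\}$, both
$L_\sigma(f)$ and $L_\sigma(g)$ are at most $e^{x_j+b}$. Optional stopping
for the martingale $L_m(g)$, between the times $\sigma$ and
$\sigma\vee(\tau_g\wedge2^j)$, gives
\begin{align*}
  \Es[U_fU_g\one_{\tau_f\le\tau_g}]
  &\le\Es\big[U_f\,L_\sigma(g)\one_{L_\sigma(g)\le e^{x_j+b}}\big]\\
  &\le e^{x_j+b}\,
  \Es\Big[\sqrt{L_\sigma(f)L_\sigma(g)}\,\one_{\sigma\ge n_j}\Big]
  \le e^{x_j+b}e^{-n_jh(f,g)^2/2}.
\end{align*}
The last step holds because $\sqrt{L_m(f)L_m(g)}$ is a nonnegative
supermartingale with mean $(1-h(f,g)^2/2)^m$. For $j_0$ large we have
$n_j^{-1/2}\ge\varepsilon_j^2$. Definition \ref{defn:thick}(2) and
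$n_j\varepsilon_j^2\ge x_j/(2b)$ then yield
$$
  \int e^{-n_jh(f,g)^2/2}\,\lambda_{\varepsilon_j}(dg)\le
  \sum_{m\ge1}e^{-(m-1)^2/2}
  \bigg(\frac{Am}{\sqrt{n_j}\,\varepsilon_j}\bigg)^p\le Cx_j^{-p/2}.
$$
By symmetry in $f$ and $g$, we obtain
$\Es Z_j^2\le Cw_j^2e^{x_j}x_j^{-p/2}=Cw_j$.

\textbf{Step 3} (\emph{two scales}).
Let $i<j$ be in $J$ with $2^{j-i}>2b^2$, so that $2^i<n_j$. The variable
$Z_i$ depends only on $X_1,\ldots,X_{2^i}$. For $g$ in the support of
$\lambda_{\varepsilon_j}$, the event $G_g$ implies $\tau_g>2^i$ and
$L_{2^i}(g)\le\exp(b+b^2x_j2^{i-j})$. By optional stopping,
$$
  \Es[Z_j\mid X_1,\ldots,X_{2^i}]\le w_j\exp(b+b^2x_j2^{i-j}).
$$
If $x_j\le2^{j-i}$, this is at most $Cw_j$. Otherwise it is at most
$Cx_j^{p/2}e^{-x_j/2}\le C/x_j\le C2^{i-j}$. Thus
$\Es[Z_iZ_j]\le Cw_i(w_j+2^{i-j})$. For the pairs with
$2^{|j-i|}\le2b^2$, Step 2 gives $\Es[Z_iZ_j]\le C(w_i+w_j)$.

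Let $Z=\sum_jZ_j$ and $w=\sum_jw_j$. We have shown that $\Es Z\ge w/2$ and
$\Es Z^2\le C(w+w^2)$. Hence
$\Ps[Z>0]\ge(\Es Z)^2/\Es Z^2\ge c\min\{1,w\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $x_j=\psi(2^j)\vee x_0$. Then $\sum_j\phi(x_j)=\infty$, and the terms
with $x_j>j^2$ have a finite sum. For any $j_1\ge j_0$, apply Proposition
\ref{prop:cross} to $J=\{j\ge j_1:x_j\le j^2\}$. With probability at least
$c$, we have $\Lambda_k(\F)>\psi(k)$ for some $k\ge c2^{j_1}$. Letting
$j_1\to\infty$, the event that this occurs infinitely often has
probability at least $c$. This event is invariant under finite
permutations of the observations, so it has probability one by the
Hewitt--Savage law.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
Let $\mu$ be the uniform product measure on $E=\{0,\ldots,p\}^{\mathbb{N}}$
and let $f^\star=1$. Let $\F_i$ consist of the densities that depend only
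on the $i$th coordinate, and put $\F^n=\bigcup_{i\le m(n)}\F_i$ with
$m(n)=\lceil K(n)^p\rceil$.

The square roots of the densities in $\F_i$ form a piece of a
$p$-dimensional sphere, in a space of dimension $p+1$ on which all norms
are equivalent. So $\F_i$ has local entropy $(C,p)$ with $C$ depending only
on $p$, and $\F^n$ has local entropy $(2CK(n),p)$. Each $\F_i$ is
$p$-thick: take $\lambda_\varepsilon$ uniform on a grid of mesh
$\varepsilon^2$ in a $p$-dimensional cube of side $\varepsilon$, at
distance of order $\varepsilon$ from $f^\star$. The processes
$(\Lambda_k(\F_i))_{k\ge1}$, $i\ge1$, are i.i.d.

Let $x_j=\psi(2^j)\vee x_0$. As $K$ is doubling, the divergence of
\eqref{eq:testK} gives $\sum_jm(\lceil c2^j\rceil)\phi(x_j)=\infty$. The
terms with $x_j>j^2$ have a finite sum, because $K$ grows at most
polynomially. For $j_1\ge j_0$, set
$$
  J_i=\{j\ge j_1:x_j\le j^2,\ m(\lceil c2^j\rceil)\ge i\},\qquad
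  v_i=\sum_{j\in J_i}\phi(x_j).
$$
Then $\sum_iv_i=\infty$, so $\sum_i\min\{1,v_i\}\ge1$. Apply Proposition
\ref{prop:cross} to each $\F_i$ with $J=J_i$. By independence, with
probability at least $1-e^{-c}$ we have $\Lambda_k(\F^k)>\psi(k)$ for some
$k\ge c2^{j_1}$. We conclude by the Hewitt--Savage law as before.
\end{proof}

\section{Proof of Theorem \ref{thm:consist}}
\label{app:consist}

Underestimation is excluded by the following lemma, a version of
\cite[Proposition C.1]{GvH13}.

\begin{lem}
\label{lem:under}
Suppose that Assumption E holds with $\log K(n)=o(n)$ and that $q^\star>1$.
There is $c>0$ such that $\Lambda_n(\M_{q^\star-1}^n)\le-cn$ for all large
$n$, $\Ps$-a.s.
\end{lem}

\begin{proof}
As $f^\star$ is not in the closure of $\M_{q^\star-1}$, there is $r>0$ with
$h(f,f^\star)\ge r$ on $\M_{q^\star-1}$. Apply Lemma \ref{lem:shell} with
$\F=\M_{q^\star}^n$, $\G=\M_{q^\star-1}^n$, $\varepsilon=2$ and
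$x=-nr^2/4$. For large $n$, the probability that $\Lambda_n(\G)\ge x$ is at
most $(CK(n)\sqrt n)^{\eta(q^\star)}e^{-nr^2/8}$, which is summable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consist}]
For large $n$, the criterion at $q^\star$ is at least $-\pen(n,q^\star)$.
Almost surely, for large $n$, it is strictly smaller than this at every
$q>q^\star$ by Theorem \ref{thm:upper}, and at every $q<q^\star$ by Lemma
\ref{lem:under}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:consist}]
Choose $0<\gamma\le1$ with $1+\gamma<c$, and take $t(n)$ as in the proof of
\eqref{eq:additive}. Then $b_n(q)$ is at most the right-hand side of
\eqref{eq:additive}. In case (1), for $q>q^\star$,
$$
  \pen(n,q)-\pen(n,q^\star)\ge c\log\log n+
  \bigg(1-\frac{\eta(q^\star)}{\eta(q^\star+1)}\bigg)\eta(q)\varpi(n).
$$
In case (2), the difference is at least
$(1+\gamma)\log\log n+(c-1-\gamma)(q-q^\star)\log\log n$, while
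$\eta(q)=O(q-q^\star)$ for $q>q^\star$. In both cases Theorem
\ref{thm:consist} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:mix}}
\label{app:mix}

Only the order $q^\star+1$ is delicate. We show that the likelihood ratio
statistic of $\M_{q^\star+1}$ against $\M_{q^\star}$ equals
$\Lambda_n(\tilde\M)+o(1)$ for an auxiliary model $\tilde\M$ of dimension
$d+1$, to which the results of Section \ref{sec:pathwise} apply. Constants
may now depend on $f_0$, $f^\star$ and $\Theta$. Derivatives are taken in
$\theta$, and $O(\cdot)$ applied to functions refers to $\|\cdot\|_2$.

Put $H=H_0+H_1+H_2\in L^4(f^\star d\mu)$ and
$F=H+H_3\in L^2(f^\star d\mu)$, and note that $H\ge1$. Let
$s_\theta=f_\theta/f^\star-1$. Let $V$ be the linear span of the functions
$s_{\theta_i^\star}$ and their first partial derivatives, and let $\Pi$ be
the orthogonal projection of $L^2(f^\star d\mu)$ onto $V$. The elements of
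$V$ have mean zero, and $|\Pi g|\le C\|g\|_2H$.

For $\theta\in\Theta$, let $\theta^\circ$ be the nearest true atom, with
ties broken by the index. Write $\theta=\theta^\circ+\varrho e$ with
$\varrho=\varrho(\theta)\ge0$ and $\|e\|=1$. If $\varrho>0$, define
$$
  r_\theta=\frac{(I-\Pi)s_\theta}{\varrho^2}
  =(I-\Pi)\int_0^1(1-t)\,e^\top D^2s_{\theta^\circ+t\varrho e}\,e\,dt.
$$
As $\Theta$ is convex, we have for $\theta,\theta'$ with the same nearest
atom
\begin{equation}
\label{eq:lip}
  |r_\theta|\le CH,\qquad
  |r_\theta-r_{\theta'}|\le CF\,(|\varrho-\varrho'|+\|e-e'\|).
\end{equation}
Define the cones
$$
  \mathcal{C}=\{tr_\theta:t\ge0,\ \varrho(\theta)>0\},\qquad
  \mathcal{T}_{q^\star}=V,\qquad\mathcal{T}_{q^\star+1}=V+\mathcal{C},
$$
and the class
$$
  \G=\bigg\{v+\sum_{j=1}^{q^\star+2}c_jr_{\theta_j}:
  v\in V,\ \|v\|_2\le1,\ |c_j|\le1,\ \varrho(\theta_j)>0\bigg\}.
$$

The first lemma contains what we need of the local geometry theorem of
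\cite{GvH14}. We include a short proof.

\begin{lem}
\label{lem:geom}
The following hold.
\begin{enumerate}
\item For any finite set of interior points $\theta$ of $\Theta$, the
functions $f_\theta$ and their first partial derivatives are linearly
independent.
\item $\|r_\theta\|_2\ge c$ whenever $\varrho(\theta)>0$.
\item Let $f=\sum_j\pi_jf_{\theta_j}$ be a mixture with
$h(f,f^\star)\le\varepsilon$, and put
$$
  \alpha_i=\sum_{j:\,\theta_j^\circ=\theta_i^\star}\pi_j-\pi_i^\star,
  \qquad
  \beta_i=\sum_{j:\,\theta_j^\circ=\theta_i^\star}
  \pi_j(\theta_j-\theta_i^\star).
$$
Then $\sum_j\pi_j\varrho(\theta_j)^2$, $|\alpha_i|$, $\|\beta_i\|$ and
$\|\Pi(f/f^\star-1)\|_2$ are at most $C\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\int e^{\mathrm{i}\xi\cdot x}f_\theta(x)\,dx=
\hat f_0(\xi)e^{\mathrm{i}\xi\cdot\theta}$, and $\hat f_0\ne0$ near the
origin. For distinct $\theta$, the functions
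$e^{\mathrm{i}\xi\cdot\theta}$ and $\xi_le^{\mathrm{i}\xi\cdot\theta}$ of
$\xi$ are linearly independent on any open set. This proves (1).

For small $\zeta>0$, the trigonometric polynomial
$$
  \Phi(\theta)=\prod_{i=1}^{q^\star}\sum_{l=1}^d
  \sin^2\big(\zeta(\theta-\theta_i^\star)_l\big)
$$
satisfies $\Phi\ge c\varrho^2$ on $\Theta$, and all its frequencies lie
where $\hat f_0\ne0$. Hence $\Phi(\theta)=\int Tf_\theta\,d\mu$ for a
bounded real function $T$. As $\Phi$ and $\nabla\Phi$ vanish at the true
atoms, $T$ is orthogonal to $V$ and to the constants in
$L^2(f^\star d\mu)$. So $\Es[Tr_\theta]=\Phi(\theta)/\varrho^2\ge c$, which
gives (2).

For (3), note that $g=f/f^\star-1$ satisfies $\|g\|_1\le2\varepsilon$.
Therefore
$c\sum_j\pi_j\varrho(\theta_j)^2\le\Es[Tg]\le C\varepsilon$. Taylor's
formula now gives
$$
  g=\sum_i(\alpha_if_{\theta_i^\star}+
  \beta_i\cdot\nabla f_{\theta_i^\star})/f^\star+O(\varepsilon).
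$$
The sum has $L^1(f^\star d\mu)$-norm at most $C\varepsilon$, so its
coefficients are at most $C\varepsilon$ by (1). It follows that
$\|\Pi g\|_2\le\|g\|_2\le C\varepsilon$.
\end{proof}

We record two consequences. If $f\in\M_{q^\star+1}(\varepsilon)$, then
$g=f/f^\star-1$ equals $\Pi g+\sum_j\pi_j\varrho(\theta_j)^2r_{\theta_j}$,
so $g\in C\varepsilon\G$. If $g'=v+tr_\theta\in\mathcal{T}_{q^\star+1}$ and
$\|g'\|_2\le\varepsilon$, then $\|v\|_2+t\le C\varepsilon$ by
orthogonality. Hence $g'$ and $g-g'$ also lie in $C\varepsilon\G$.

\begin{lem}
\label{lem:cone}
Let $q\in\{q^\star,q^\star+1\}$ and let $\varepsilon$ be small. For every
$f\in\M_q(\varepsilon)$ there is $g'\in\mathcal{T}_q$ with
\begin{equation}
\label{eq:approx}
  \|f/f^\star-1-g'\|_2\le C\varepsilon^{5/4}.
\end{equation}
Conversely, for every $g'\in\mathcal{T}_q$ with $\|g'\|_2\le\varepsilon$
there is $f\in\M_q(2\varepsilon)$ satisfying \eqref{eq:approx}.
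\end{lem}

\begin{proof}
Write $\bar s_\theta=(I-\Pi)s_\theta$ and
$R_i(a)=\frac12(I-\Pi)\,a^\top D^2s_{\theta_i^\star}a$, so that
$\bar s_{\theta_i^\star+a}=R_i(a)+O(\|a\|^3)$.

Let $f=\sum_{j=1}^q\pi_jf_{\theta_j}\in\M_q(\varepsilon)$ and
$g=f/f^\star-1=\Pi g+\sum_j\pi_j\bar s_{\theta_j}$. Group the atoms of $f$
by their nearest true atom. By Lemma \ref{lem:geom}(3), the $i$th group has
weight at least $\pi_i^\star/2$, so no group is empty. If a group consists
of a single atom $\theta_j$, the bound on $\beta_i$ gives
$\varrho(\theta_j)\le C\varepsilon$, and so
$\bar s_{\theta_j}=O(\varepsilon^2)$. For $q=q^\star$ we may thus take
$g'=\Pi g$.

For $q=q^\star+1$, exactly one group has two atoms, say $\theta_i^\star+a$
and $\theta_i^\star+a'$, with weights $\pi\le\pi'$. Then
$\pi'\ge\pi_i^\star/4$. With $\kappa=\pi/\pi'\le1$, Lemma
\ref{lem:geom}(3) gives
$$
  \|a'+\kappa a\|\le C\varepsilon,\qquad
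  \kappa\|a\|^2+\|a'\|^2\le C\varepsilon.
$$
Since $\kappa^2\|a\|^3\le(\kappa\|a\|^2)^{3/2}$, we obtain
$$
  \bar s_{\theta_i^\star+a'}=R_i(a')+O(\varepsilon^{3/2})
  =\kappa^2R_i(a)+O(\varepsilon^{3/2})
  =\kappa^2\bar s_{\theta_i^\star+a}+O(\varepsilon^{3/2}).
$$
So we may take $g'=\Pi g+(\pi+\pi'\kappa^2)\bar s_{\theta_i^\star+a}$.

Conversely, let $g'=v+tr_\theta$ with $\|v\|_2+t\le C\varepsilon$, where
$t=0$ if $q=q^\star$. If $\varrho(\theta)<\varepsilon^{1/4}$, replace
$\theta$ by $\theta^\circ+\varepsilon^{1/4}e$. This point lies in $\Theta$
and has the same nearest atom, and by \eqref{eq:lip} the change in $g'$ is
$O(\varepsilon^{5/4})$. We may therefore assume that
$\varrho\ge\varepsilon^{1/4}$. Then $\pi=t/\varrho^2$ satisfies
$\pi\le C\varepsilon^{1/2}$ and $\pi\varrho\le C\varepsilon^{3/4}$, and
$$
  g'=\pi(s_\theta-s_{\theta^\circ})+v',\qquad
  v'=v-\pi\,\Pi(s_\theta-s_{\theta^\circ})=O(\varepsilon^{3/4}).
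$$
Write $f^\star v'=\sum_i(\alpha_if_{\theta_i^\star}+
\beta_i\cdot\nabla f_{\theta_i^\star})$. Then $\sum_i\alpha_i=0$ because
$v'$ has mean zero, and $|\alpha_i|+\|\beta_i\|\le C\varepsilon^{3/4}$ by
Lemma \ref{lem:geom}(1). Set
$$
  \pi_i=\pi_i^\star+\alpha_i-\pi\one_{\theta^\circ=\theta_i^\star},\qquad
  f=\pi f_\theta+\sum_i\pi_if_{\theta_i^\star+\beta_i/\pi_i}.
$$
For small $\varepsilon$ we have $f\in\M_q$, and Taylor's formula gives
$f/f^\star-1=g'+O(\varepsilon^{3/2})$. Finally,
$h(f,f^\star)\le\|f/f^\star-1\|_2\le2\varepsilon$.
\end{proof}

Let $\nu_n(g)=n^{-1/2}\sum_{i=1}^n\{g(X_i)-\Es g(X_1)\}$. Crude bounds on
this process will suffice.

\begin{lem}
\label{lem:emp}
$\Ps$-a.s., for all large $n$, we have $\max_{i\le n}H(X_i)\le n^{1/4}$ and
$$
  |\nu_n(g)|\le C(\|g\|_2+n^{-1/4})\log n,\qquad
  |\nu_n(g^2)|\le C\log n\qquad\text{for all }g\in\G.
$$
\end{lem}

\begin{proof}
The first assertion follows from $H\in L^4(f^\star d\mu)$ and the
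Borel--Cantelli lemma. By \eqref{eq:lip}, the class $\G$ is covered by at
most $n^C$ brackets of $L^2(f^\star d\mu)$-width $1/n$, whose endpoints $u$
satisfy $|u|\le CH$. Bernstein's inequality and a union bound give
$$
  |\nu_n(u\one_{H\le n^{1/4}})|\le C(\|u\|_2+n^{-1/4})\log n
$$
for all endpoints, outside an event of probability $n^{-2}$. For large $n$
the truncation does not affect the sample, and it changes the centering by
at most $C\sqrt n\,\Es[H\one_{H>n^{1/4}}]\le Cn^{-1/4}$. Passing from the
endpoints to $g$ costs at most $n^{-1/2}$. This proves the bound on
$\nu_n(g)$.

The squares $g^2$ are covered by as many brackets of
$L^1(f^\star d\mu)$-width $C/n$, with endpoints bounded by $CH^2$. After
the same truncation these endpoints are bounded by $C\sqrt n$ and have
variance at most $C$, while $\sqrt n\,\Es[H^2\one_{H>n^{1/4}}]\le C$. The
same argument applies.
\end{proof}

We now introduce the auxiliary model. For a small fixed $\varepsilon_1>0$,
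let
$$
  \tilde\M=\{\tilde f_g:g\in\mathcal{C},\ \|g\|_2\le\varepsilon_1\},\qquad
  \tilde f_g=\frac{1+g+g^2/2}{1+\|g\|_2^2/2}\,f^\star.
$$
Each $\tilde f_g$ is a strictly positive density. The function
$\chi(z)=\sqrt{1+z+z^2/2}$ has bounded first and second derivatives, and
$|g|\le C\|g\|_2H$ on $\mathcal{C}$. Therefore
\begin{equation}
\label{eq:aux}
  \sqrt{\tilde f_g/f^\star}=1+g/2+O(\|g\|_2^2).
\end{equation}
We choose $\varepsilon_1$ so small that
$h(\tilde f_g,f^\star)\asymp\|g\|_2$ on $\tilde\M$.

\begin{lem}
\label{lem:aux}
The family $\tilde\M$ is $(d+1)$-thick and has local entropy $(K,d+1)$ for
some $K$.
\end{lem}

\begin{proof}
For the entropy bound it suffices to consider $\varepsilon\le2$. The
elements of $\tilde\M(\varepsilon)$ correspond to $g=tr_\theta$ with
$t\le C\varepsilon$. For two such functions $g,g'$ with the same nearest
atom, \eqref{eq:lip} gives
\begin{align*}
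  \Big|\sqrt{\tilde f_g/f^\star}-\sqrt{\tilde f_{g'}/f^\star}\Big|
  &\le C|g-g'|+CH\|g-g'\|_2\\
  &\le C\varepsilon F\,(|t-t'|/\varepsilon+|\varrho-\varrho'|+\|e-e'\|).
\end{align*}
The parameter $(t/\varepsilon,\varrho,e)$ ranges over a bounded subset of
$\mathbb{R}^2\times S^{d-1}$, which has dimension $d+1$. Hence
$N(\tilde\M(\varepsilon),\delta)\le(C\varepsilon/\delta)^{d+1}$.

For thickness, fix an interior point $\theta_0$ that is not a true atom.
The map $\Psi(t,\theta)=t(I-\Pi)s_\theta$ is $C^1$ into
$L^2(f^\star d\mu)$ near $(1,\theta_0)$, and its derivative at that point
is injective by Lemma \ref{lem:geom}(1). So on a small cube around
$(1,\theta_0)$ it is bi-Lipschitz, takes values in $\mathcal{C}$, and is
bounded away from zero. Let $\lambda_\varepsilon$ be the image, under
$z\mapsto\tilde f_{\varepsilon\Psi(z)}$, of the uniform measure on a grid
of mesh $\varepsilon$ in this cube. By \eqref{eq:aux},
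$$
  h(\tilde f_{\varepsilon\Psi(z)},\tilde f_{\varepsilon\Psi(z')})
  \ge c\,\varepsilon\|z-z'\|-C\varepsilon^2,
$$
which gives condition (2) of Definition \ref{defn:thick}. Condition (1)
holds because $\tilde f_g/f^\star\le1+|g|+g^2/2\le e^{|g|}$, so that
$$
  \int\tilde f_g\log_+^2(\tilde f_g/f^\star)\,d\mu
  \le\Es[(1+|g|+g^2/2)\,g^2]\le C\|g\|_2^2.\qedhere
$$
\end{proof}

\begin{prop}
\label{prop:reduce}
$\Lambda_n(\M_{q^\star+1})-\Lambda_n(\M_{q^\star})-\Lambda_n(\tilde\M)\to0$
$\Ps$-a.s.
\end{prop}

\begin{proof}
Put $\varepsilon_n=n^{-1/2}\log^2n$ and
$Q_n(g)=\sqrt n\,\nu_n(g)-n\|g\|_2^2/2$. All statements below hold almost
surely for large $n$.

\textbf{Step 1} (\emph{localization}).
Each of the three models contains $f^\star$ and satisfies a local entropy
bound. Apply the second part of Theorem \ref{thm:deviation} with
$x=\frac14\log^4n$, and the Borel--Cantelli lemma. It follows that the
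three suprema may be restricted to $h(f,f^\star)\le\varepsilon_n$. By Lemma
\ref{lem:emp}, we have $|\nu_n(g)|\le C\|g\|_2\log n$ on
$\mathcal{T}_{q^\star+1}$. So the suprema of $Q_n$ over $V$, $\mathcal{C}$
and $V+\mathcal{C}$ may be restricted to $\|g\|_2\le\varepsilon_n$.

\textbf{Step 2} (\emph{expansion}).
Uniformly over $g\in C\varepsilon_n\G$, Lemma \ref{lem:emp} and the law of
large numbers for $H^3$ give
$$
  \max_{i\le n}|g(X_i)|\to0,\qquad\sum_{i=1}^n|g(X_i)|^3\to0,\qquad
  \sum_{i=1}^ng(X_i)^2-n\|g\|_2^2\to0.
$$
We have $\log(1+z)=z-z^2/2+O(|z|^3)$ and $\log(1+z+z^2/2)=z+O(|z|^3)$ as
$z\to0$. Hence
$$
  \log L_n(f)=Q_n(f/f^\star-1)+o(1),\qquad
  \log L_n(\tilde f_g)=Q_n(g)+o(1),
$$
uniformly over $f\in\M_{q^\star+1}(2\varepsilon_n)$ and over
$g\in\mathcal{C}$ with $\|g\|_2\le C\varepsilon_n$. In particular,
$\Lambda_n(\tilde\M)=\sup_{\mathcal{C}}Q_n+o(1)$.

\textbf{Step 3} (\emph{passage to the cones}).
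Suppose that $g$, $g'$ and $g-g'$ lie in $C\varepsilon_n\G$ and that
$\|g-g'\|_2\le C\varepsilon_n^{5/4}$. By Lemma \ref{lem:emp},
$$
  |Q_n(g)-Q_n(g')|\le
  C\sqrt n\,(\varepsilon_n^{5/4}+\varepsilon_nn^{-1/4})\log n
  +Cn\varepsilon_n^{9/4}\to0.
$$
Lemma \ref{lem:cone} thus gives
$\Lambda_n(\M_q)=\sup_{\mathcal{T}_q}Q_n+o(1)$ for
$q\in\{q^\star,q^\star+1\}$. Since $V$ is orthogonal to $\mathcal{C}$, we
have $\sup_{V+\mathcal{C}}Q_n=\sup_VQ_n+\sup_{\mathcal{C}}Q_n$, and the
result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Let $\Delta_n=\Lambda_n(\M_{q^\star+1})-\Lambda_n(\M_{q^\star})$. Suppose
first that the series \eqref{eq:mixtest} diverges. Then it also diverges
with $\omega+1$ in place of $\omega$. By Lemma \ref{lem:aux}, Theorem
\ref{thm:lower} and Proposition \ref{prop:reduce}, we have
$\Delta_n>\omega(n)$ infinitely often a.s. At these times
$\hat q_n\ne q^\star$.

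Now suppose that the series converges. Then $\omega(n)\to\infty$, and the
series also converges with $(\omega-1)\vee1$ in place of $\omega$. By Lemma
\ref{lem:aux}, Corollary \ref{cor:test} and Proposition \ref{prop:reduce},
we have $\Delta_n<\omega(n)$ for all large $n$ a.s. This excludes the order
$q^\star+1$.

Next, $e^{-\omega(n)}\log n\le\sum_ke^{-\omega(k)}/k<\infty$, so
$\omega(n)\ge\log\log n-C$. For large $n$ and all $q\ge q^\star+2$, it
follows that
$$
  (q-q^\star)\,\omega(n)\ge\tfrac32\log\log n
  +\tfrac15(q-q^\star)\log\log n.
$$
On the other hand, \eqref{eq:additive} with $\gamma=1/2$ shows that a.s.,
for large $n$, we have
$\Lambda_n(\M_q)\le\frac32\log\log n+C(q-q^\star)$ for all these $q$. This
excludes all orders $q\ge q^\star+2$ simultaneously. The orders
$q<q^\star$ are excluded by Lemma \ref{lem:under}, as $\omega(n)=o(n)$.
\end{proof}

\end{document}
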